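\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ccr}{\chi_{\mathrm{cr}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A parameterized algorithm for arbitrary tilings at the critical chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $F$-factor of a graph is a family of vertex-disjoint copies of $F$ that covers all of its vertices.
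We show that for every fixed graph $F$, given an $n$-vertex graph of minimum degree at least $(1-1/\ccr(F))n-c$, one can find an $F$-factor or conclude that there is none in time $2^{O(c)}n^{O(1)}$.
Here $\ccr$ is the critical chromatic number.
Fixed-parameter tractability at this threshold was previously established for cliques, by Gan, Han and Hu. For general $F$, the algorithm of Han and Treglown needs a linear surplus in the degree.
Our dependence on $c$ is optimal under the Exponential Time Hypothesis.

The result extends to spanning subgraphs with components of bounded order that are given as part of the input, provided that no optimal coloring has a sublinear class.
This answers a question of Gan, Han and Hu on $K_r$-tilings of arbitrary size.
The algorithm rests on a characterization: the required subgraph exists if and only if the host has a tiling on $O(c+1)$ vertices that satisfies explicit congruences and inequalities.
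\end{abstract}

\maketitle

\section{Introduction}

Deciding whether one graph is a spanning subgraph of another is hard in most natural special cases, and tilings are the standard example.
Given graphs $F$ and $G$, an \emph{$F$-tiling of size $m$} in $G$ is a family of $m$ vertex-disjoint copies of $F$. It is an \emph{$F$-factor} if it covers $V(G)$.
Edmonds' algorithm \cite{Edm} finds $K_2$-factors, but Hell and Kirkpatrick \cite{HeKi} proved that the $F$-factor problem is \texttt{NP}-complete whenever $F$ has a component with at least three vertices.

Extremal graph theory supplies hosts for which the answer is always positive.
For instance, by the Hajnal--Szemer\'edi theorem \cite{HS}, minimum degree $(1-1/r)n$ forces a $K_r$-factor in an $n$-vertex graph when $r\mid n$.
Gan, Han and Hu \cite{GHH} asked in general how quickly hardness returns below a guarantee of this kind.

\begin{question}[\cite{GHH}]\label{q:main}
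Suppose that minimum degree $\delta$ forces an increasing property. What is the complexity of deciding this property for graphs of minimum degree at least $\delta-c$?
\end{question}

They answered Question~\ref{q:main} for the Hajnal--Szemer\'edi theorem. For fixed $r$ their algorithm runs in time $2^{c^{O(1)}}n^{O(1)}$, so the problem is fixed-parameter tractable (\texttt{FPT}) in $c$.
They asked whether the time can be reduced to $2^{O(c)}n^{O(1)}$, and whether there is a similar algorithm for $K_r$-tilings of arbitrary size.

Here we answer Question~\ref{q:main} for the factors of every graph.
Let $F$ have chromatic number $r\ge2$, and let $\sigma(F)$ be the least size of a color class in a proper $r$-coloring of $F$.
Following Koml\'os \cite{Kom}, the \emph{critical chromatic number} of $F$ is
\[
\ccr(F):=(r-1)\frac{|F|}{|F|-\sigma(F)}.
\]
It satisfies $r-1<\ccr(F)\le r$, and $\ccr(K_r)=r$.

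\begin{theorem}[K\"uhn--Osthus \cite{KO09}]\label{thm:KO}
For $n$ divisible by $|F|$, the least minimum degree that forces an $F$-factor in an $n$-vertex graph is $(1-1/\chi^*(F))n+O(1)$. Here $\chi^*(F)$ is either $\ccr(F)$ or $\chi(F)$, according to an arithmetic condition on the colorings of $F$.
\end{theorem}

Whichever alternative holds, Question~\ref{q:main} for $F$-factors is therefore contained in the following problem.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{$F$-Factor Below the Critical Threshold}\hfill\textbf{Parameter:} $c$\\
\textbf{Input:} an $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\ccr(F))n-c$.\\
\textbf{Task:} output an $F$-factor of $G$, or decide that $G$ has none.}}
\end{center}

\begin{theorem}\label{thm:factor}
For every graph $F$ with at least one edge, \textsc{$F$-Factor Below the Critical Threshold} can be solved in time $2^{O(c)}n^{O(1)}$.
\end{theorem}

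In particular, the problem is in \texttt{P} for $c=O(\log n)$.
Our main theorem is more general in two respects. The graph to be embedded is part of the input and may mix different components, and $c$ vertices of the host may have arbitrary degree.

\begin{theorem}\label{thm:main}
For all $h\in\mathbb N$ and $\gamma>0$ there is a deterministic algorithm for the following task.
The input consists of an integer $c\ge0$ and $n$-vertex graphs $H$ and $G$ such that
\begin{enumerate}[label=(\roman*)]
\item $\chi(H)\ge2$, every component of $H$ has at most $h$ vertices, and $\sigma(H)\ge\gamma n$;
\item all but at most $c$ vertices of $G$ have degree at least $(1-1/\ccr(H))n-c$.
\end{enumerate}
In time $2^{O(c)}n^{O(1)}$ the algorithm finds a copy of $H$ in $G$ or correctly reports that there is none.
\end{theorem}

Theorem~\ref{thm:factor} is the case in which $H$ consists of $n/|F|$ disjoint copies of $F$, since then $\ccr(H)=\ccr(F)$ and $\sigma(H)=\sigma(F)n/|F|$.

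Koml\'os \cite{Kom} also determined, asymptotically, the minimum degree that forces an $F$-tiling of a given size $m$. It is the bound in the next corollary with $c=0$.
As $\sigma(K_r)=1$, the corollary settles the question of \cite{GHH} on $K_r$-tilings.

\begin{corollary}\label{cor:tiling}
Fix $\gamma>0$ and a graph $F$ with $r=\chi(F)\ge2$. Let $G$ be an $n$-vertex graph with
\[
\delta(G)\ge\Big(1-\frac1{r-1}\Big)n+\frac{\sigma(F)\,m}{r-1}-c .
\]
If $m\ge\gamma n$, or if $\sigma(F)=1$ and $m$ is arbitrary, then in time $2^{O(c)}n^{O(1)}$ one can find an $F$-tiling of size $m$ in $G$ or decide that there is none.
\end{corollary}

\begin{proof}[Proof using Theorem~\ref{thm:main}]
We may assume $1\le m\le n/|F|$.
Let $H$ consist of $m$ copies of $F$ and $n-m|F|$ isolated vertices. Then $\sigma(H)=\sigma(F)m$, and the degree bound equals $(1-1/\ccr(H))n-c$. This deals with $m\ge\gamma n$.

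Now let $\sigma(F)=1$ and $m<\gamma n$, where we may take $\gamma$ small in terms of $F$.
If $c>\gamma n$ or $n$ is bounded, dynamic programming over vertex subsets is fast enough.
Otherwise, form $G'$ by adding $q=\lceil\gamma n\rceil$ universal vertices to $G$.
Then $G'$ satisfies the degree condition with $n+q$ and $m+q$ in place of $n$ and $m$, so the first case applies to it, with $\gamma/2$ in place of $\gamma$.

An $F$-tiling of size $m+q$ in $G'$ has at least $m$ members inside $G$.
Conversely, suppose that $G$ has an $F$-tiling of size $m$, and choose $z\in V(F)$ with $\chi(F-z)=r-1$.
After the deletion of any $3\gamma|F|n$ vertices, $G$ still contains $F-z$. This is trivial for $r=2$ and follows from the Erd\H{o}s--Stone theorem for $r\ge3$.
So we can greedily find $q$ further disjoint copies of $F-z$ and complete them with the new vertices.
\end{proof}

\subsection{Related work}
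Shokoufandeh and Zhao \cite{SZ} proved that minimum degree $(1-1/\ccr(F))n$ forces an $F$-tiling that misses only $O(1)$ vertices.
Hurley, Joos and Lang \cite{HJL} gave asymptotic sufficient conditions for tilings with mixed components.

On the algorithmic side, K\"uhn and Osthus \cite{KO06} showed how to find an $F$-factor in polynomial time above the threshold of Theorem~\ref{thm:KO}.
They also showed that, for cliques of order at least three and for many complete multipartite graphs, the problem is \texttt{NP}-complete on graphs of minimum degree $\delta n$ whenever $\delta<1-1/\ccr(F)$.
Han and Treglown \cite{HT} proved that for every $F$ the decision problem is in \texttt{P} when $\delta>1-1/\ccr(F)$.
This answers Question~\ref{q:main} if $\chi^*(F)>\ccr(F)$, but it does not apply when the two parameters coincide.
Theorem~\ref{thm:factor} covers the boundary value $\delta=1-1/\ccr(F)$ and the window below it.
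For cliques, see also the recent work of Cheng, Li, Sun and Wang \cite{CLSW} on an Ore-type condition.

Question~\ref{q:main} has \texttt{FPT} answers for Hamilton cycles \cite{JKN}, for long cycles \cite{FGSS} and for hypergraph matchings under a codegree condition \cite{HK}.
It does not always have one: for tight Hamilton cycles in $3$-graphs, a constant deficit already gives \texttt{NP}-hardness \cite{GM}.

\subsection{Proof ideas}
Put $W=n/\ccr(H)$. Apart from $c$ exceptions, each vertex of $G$ has at most $W+c$ non-neighbors.
We extract the almost independent sets $A_1,\dots,A_s$ of size about $W$, and we divide the rest of $G$ into boundedly many regular parts.
Our characterization, Theorem~\ref{thm:char}, says that $H\subseteq G$ if and only if some components of $H$, on $O(c+1)$ vertices in total, can be placed so that the following hold.
\begin{itemize}
\item They cover the vertices of low degree.
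\item All remaining part sizes and component counts are divisible by a fixed number $N$.
\item Each $A_i$ is left either with no excess or with a large excess.
\end{itemize}
Such a placement can be found by color-coding \cite{AYZ}.

Necessity follows from the next lemma, which we prove in Section~\ref{sec:char}. It takes the place of the Slack Lemma of \cite{GHH}, and its linear bound is responsible for the running time.

\begin{lemma}[Linear slack lemma]\label{lem:slack}
For every integer matrix $D$ and every integer $N\ge1$ there is a constant $C_0$ with the following property.
For each non-negative integer vector $\by$ there is an integer vector $\by'$ such that
\[
\mathbf 0\le\by'\le\by,\qquad D\by'=D\by,\qquad \by'\equiv\by \pmod N,\qquad \|\by'\|_1\le C_0(\|D\by\|_1+1).
\]
\end{lemma}

For sufficiency, we do not analyze the divisibility obstructions of $H$ at all.
If $N$ is sufficiently divisible, then every fractional assignment of components to parts can be made integral, by Cramer's rule.
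The fractional problem is solved in Lemma~\ref{lem:frac}. That lemma remains valid when the sets $A_i$ lie exactly on the boundary of feasibility.
A large excess in $A_i$ forces many disjoint stars inside $A_i$, and their centers can serve in other parts.

Several ingredients have precedents.
The extraction of sparse sets, the separation of small and large slacks, and the use of color-coding follow \cite{GHH}.
Correcting divisibility by a bounded tiling goes back to \cite{KKM,HT}.
Stars are used to rebalance sparse sets in \cite{KSS01,SZ}, and \cite{HHP} treats Koml\'os's theorem by linear programming duality.

\subsection{Sharpness of the result}
Every graph satisfies the degree condition with $c=n$. Under the Exponential Time Hypothesis, the $K_3$-factor problem cannot be solved in time $2^{o(n)}$ \cite{RKB}. Hence $2^{O(c)}$ cannot be improved to $2^{o(c)}$ in Theorem~\ref{thm:factor}.
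Moreover, neither the bound on $\sigma(H)$ nor the bound on the components can be dropped from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hard}
The following problems are \texttt{NP}-complete.
\begin{enumerate}[label=(\alph*)]
\item Given $m$ and a graph of minimum degree at least $2m$, decide whether it has a $C_4$-tiling of size $m$.
\item Given $r,k$ with $r\le k$ and a graph on $n=rk$ vertices of minimum degree at least $(1-1/r)n-2$, decide whether it has a $K_r$-factor.
\end{enumerate}
\end{proposition}

Problem (a) has the degree bound of Corollary~\ref{cor:tiling} with $F=C_4$ and $c=0$.

\begin{proof}
(a) Let $J$ be a graph on $4m$ vertices. Identify each vertex of $J$ with a vertex of its own copy of a $C_4$-free graph of minimum degree at least $2m$, such as the incidence graph of a projective plane.
Every $C_4$ of the new graph lies in $J$, so this is a reduction from the $C_4$-factor problem.

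(b) Let $J$ have $3t$ vertices, where $t\ge3$. Form $J^+$ by identifying each vertex of $J$ with a vertex of its own copy of $K_{2t,2t}$, and put $k=|J^+|-2t$.
Let $L$ be the disjoint union of the complement of $J^+$ and $k-t$ copies of the join of $K_{k-1}$ with three independent vertices.
Then $\Delta(L)\le k+1$ and $|L|=rk$, where $r=k-t+3$. So the complement of $L$ is an instance of (b).

Its $K_r$-factors are the proper $k$-colorings of $L$ that use each color $r$ times.
Each of the $k-t$ joins uses one color, which may be chosen freely, three times, and it uses every other color once.
Thus such a coloring exists if and only if the complement of $J^+$ has a proper coloring with $t$ classes of size three and $k-t$ classes of size one.
This holds if and only if $J$ has a $K_3$-factor.
\end{proof}

\subsection*{Notation}
We write $|G|$ for the order of $G$, and $e(S)$ for the number of edges inside a vertex set $S$.
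\emph{Every vertex counts as one of its own non-neighbors.}
We write $x=(1\pm\eps)y$ if $(1-\eps)y\le x\le(1+\eps)y$.
Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left.
Constants implicit in $O(\cdot)$ depend only on $h$ and $\gamma$, or on the fixed graph $F$.
For a vector $\bb$ and a set $S$ of coordinates, $\bb(S)$ is the sum of the entries in $S$.

\section{Regularity}

A pair $(P,P')$ of disjoint vertex sets is \emph{$(\eps,d)$-regular} if its edge density is at least $d$ and differs by less than $\eps$ from that of $(Q,Q')$ whenever $Q\subseteq P$, $Q'\subseteq P'$, $|Q|\ge\eps|P|$ and $|Q'|\ge\eps|P'|$.
It is \emph{$(\eps,d)$-super-regular} if, in addition, each vertex of either set is adjacent to at least a $d$-fraction of the other set.

\begin{lemma}[Regularity lemma, degree form \cite{ADLRY,KS}]\label{lem:reg}
For every $\eps>0$ there is $M_0$ such that, given $d\in(0,1)$ and a sufficiently large graph $G$, one can find in polynomial time a partition $V(G)=V_0\cup V_1\cup\dots\cup V_m$ and a spanning subgraph $G^*$ with the following properties.
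\begin{itemize}
\item $1/\eps\le m\le M_0$ and $|V_0|\le\eps|G|$.
\item The \emph{clusters} $V_1,\dots,V_m$ have equal size and are independent in $G^*$.
\item Each vertex loses at most $(d+\eps)|G|$ neighbors in passing from $G$ to $G^*$.
\item Each pair of clusters either has no edge of $G^*$ or is $(\eps,d)$-regular in $G$.
\end{itemize}
\end{lemma}

Two clusters are adjacent in the \emph{reduced graph} if $G^*$ has an edge between them.
The following facts are standard; see \cite{KS}, and \cite{BST} for (ii).

\begin{fact}\label{fact:reg}
Let $\eps'\ll\eps\ll d,1/h$, and let all sets below be sufficiently large.
\begin{enumerate}[label=(\roman*)]
\item Subsets of relative size at least $\alpha>\eps$ of an $(\eps,d)$-regular pair form a $(\max\{2\eps,\eps/\alpha\},d-\eps)$-regular pair.
\item If each side of an $(\eps',3d/2)$-regular pair is changed by adding and deleting at most an $\eps'$-fraction of its vertices, and the sides stay disjoint, then the new pair is $(\eps,d)$-regular.
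\item Let $P_1,\dots,P_q$ be pairwise $(\eps,d)$-regular, where $q\le h$, and let $Q_k\subseteq P_k$ satisfy $|Q_k|\ge d|P_k|/2$. Then there is a complete $q$-partite subgraph with a class of $h$ vertices in each $Q_k$.
\end{enumerate}
\end{fact}

\begin{lemma}[Blow-up lemma \cite{KSS97,KSS98}]\label{lem:blow}
Let $\eps\ll d,\gamma,1/h$ and $q\le h$. Let $P_1,\dots,P_q$ be sufficiently large, pairwise $(\eps,d)$-super-regular sets whose sizes differ by a factor of at most $2/\gamma$.
Let $J$ be a graph with $\Delta(J)\le h$ that is partitioned into independent sets $J_1,\dots,J_q$ with $|J_k|=|P_k|$.
Then an embedding of $J$ that maps each $J_k$ onto $P_k$ can be found in polynomial time.
\end{lemma}

\section{Fractional tilings}

Let $R$ be a graph, possibly without vertices. Let $R^+$ be obtained from $R$ by adding $s\ge0$ universal vertices, called \emph{apices}.
Suppose that $(r-1)\omega+\rho=1$ and $0<\rho\le\omega$.
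An \emph{$(\omega,\rho)$-bottle} is a probability vector on $V(R^+)$ that gives weight $\omega$ to $r-1$ vertices of an $r$-clique and weight $\rho$ to its last vertex.

In the next lemma the vertices of $R$ may slightly violate the natural degree bound, while the apices need not have any room to spare.

\begin{lemma}\label{lem:frac}
Let $r\ge2$ and $\beta\ll\lambda\ll\gamma,1/r$. Suppose that $(r-1)\omega+\rho=1$ and $\gamma/2\le\rho\le\omega$.
Let $\bb$ be a probability vector on $V(R^+)$ such that
\begin{enumerate}[label=(F\arabic*)]
\item each apex has weight at most $\omega$;
\item the non-neighbors of each vertex of $R$ have total weight at most $\omega+\beta$;
\item each independent set of $R$ has weight at most $\omega-\lambda/2$.
\end{enumerate}
Then $\bb$ is a convex combination of $(\omega,\rho)$-bottles.
\end{lemma}

\begin{proof}
By the separation theorem, it suffices to find, for each real vector $\by$, a convex combination $\bv$ of bottles with $\langle\by,\bv\rangle\ge\langle\by,\bb\rangle$.
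Order $V(R^+)$ by decreasing value of $\by$.
By summation by parts, it is enough that $\bv(S)\ge\bb(S)$ for every initial segment $S$.

For an initial segment $S$, let $t(S)=\bb(S\cap V(R))$.
The \emph{greedy extension} of a clique of $R$ is obtained by repeatedly adding the first vertex of $R$ that is adjacent to all vertices chosen so far, for as long as there is one.
By (F2),
\begin{equation}\label{eq:greedy}
\begin{minipage}{0.85\textwidth}
if $t(S)>(i-1)(\omega+\beta)$, then every clique of $R$ with fewer than $i$ vertices has a common neighbor in $S\cap V(R)$.
\end{minipage}
\end{equation}

Let $Q_0$ be the greedy extension of the empty clique.
For each $j\ge1$ with $j\omega<\bb(V(R))$ we define a further clique $Q_j$; note that $j\le r-1$.
Let $S_j$ be the shortest initial segment with $t(S_j)\ge j\omega-\lambda/4$.
By \eqref{eq:greedy}, the first $j-1$ vertices of $Q_0$ lie in $S_j$. Their common neighborhood in $S_j\cap V(R)$ has weight at least
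\[
j\omega-\lambda/4-(j-1)(\omega+\beta)>\omega-\lambda/2,
\]
so it contains an edge by (F3).
Let $Q_j$ be the greedy extension of the clique formed by these $j-1$ vertices and this edge.

Let $Q$ be a random clique, equal to each such $Q_j$ with probability $\lambda/4$ and to $Q_0$ otherwise.
Let $Q^+$ consist of $Q$ and all apices, and put $f(S)=\min\{1,\omega|Q^+\cap S|\}$.
We claim that
\begin{equation}\label{eq:dom}
\mathbb E f(S)\ge\bb(S)\quad\text{for every initial segment }S.
\end{equation}

Suppose that $S$ contains $a$ apices, and write $t=t(S)$. By (F1), $\bb(S)\le a\omega+t$.
Let $i=\lceil t/(\omega+\beta)\rceil$ and $g=\min\{1,\omega(a+i)\}$.
By \eqref{eq:greedy}, the first $i$ vertices of $Q_0$ lie in $S$.
We also have $|Q_j\cap S|\ge i$ for every $j\ge1$ with $j\ne i$. Indeed, if $j>i$, then $Q_j$ contains the first $i$ vertices of $Q_0$. If $j<i$, then $S\supseteq S_j$ and \eqref{eq:greedy} applies to the greedy extension.
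There are three cases.

\emph{Case 1: $i=0$, or $Q_i$ is not defined.}
Then $t\le i\omega$, so $f(S)\ge g\ge\bb(S)$ always.

\emph{Case 2: $i\ge1$, $Q_i$ is defined, and $t<i\omega-\lambda/4$.}
As $i\omega<\bb(V(R))$, the vertices of $R$ outside $S$ have weight at least $\lambda/4$. Hence $\bb(S)\le g-\lambda/4$.
On the other hand, $f(S)\ge g$ unless $Q=Q_i$, so $\mathbb Ef(S)\ge g-\lambda/4$.

\emph{Case 3: $i\ge1$, $Q_i$ is defined, and $t\ge i\omega-\lambda/4$.}
Now $S\supseteq S_i$, so $|Q_i\cap S|\ge i+1$.
If $a+i\ge r$, then $f(S)=1$ always.
Otherwise $g=\omega(a+i)\le1-\rho$, and the outcome $Q_i$ gives $f(S)\ge g+\rho$. Therefore
\[
\mathbb Ef(S)\ge g+\lambda\rho/4\ge g+r\beta\ge\bb(S).
\]

This proves \eqref{eq:dom}.
Taking $S=V(R^+)$ shows that $Q^+$ always has at least $r$ vertices.
The bottle on the first $r$ vertices of $Q^+$, with weight $\rho$ on the last of them, gives weight exactly $f(S)$ to each initial segment $S$.
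Its expectation is the required vector $\bv$.
\end{proof}

The next observation turns fractional solutions into integral ones.

\begin{lemma}\label{lem:round}
Let $D$ be an integer matrix with $k$ columns, and let $N_0$ be a positive multiple of all its non-zero minors.
Suppose that $D\by=\bx$, where $\by$ is a non-negative real vector and every entry of $\bx$ is divisible by $N_0$.
Then $\bx=D(\by_1+\by_2)$ for non-negative integer vectors $\by_1,\by_2$ with $\by_1\le\by$ and $\|\by-\by_1\|_1\le kN_0$.
\end{lemma}

\begin{proof}
Obtain $\by_1$ by rounding each entry of $\by$ down to a multiple of $N_0$.
The vector $\bx-D\by_1$ has entries divisible by $N_0$ and lies in the cone generated by the columns.
By Carath\'eodory's theorem it is a non-negative combination of linearly independent columns. By Cramer's rule the coefficients are integers.
\end{proof}

\section{The partition}\label{sec:partition}

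From now on $H$, $G$ and $c$ are as in Theorem~\ref{thm:main}. Put $r=\chi(H)$. As $r\le h$, we treat $r$ as a constant.
A \emph{type} is an isomorphism class of components of $H$.
For each type $F$, fix a proper coloring with colors $1,\dots,r$, possibly with empty classes, in which color $r$ is used as little as possible. Let $\sigma_F$ be the number of vertices of color $r$.
For a union $H'$ of components of $H$, define
\[
\sigma_{H'}=\sum_F\sigma_F,\qquad W_{H'}=\frac{|H'|-\sigma_{H'}}{r-1},
\]
where the sum runs over the components of $H'$.
Both quantities are additive, and $\sigma_{H'}\le W_{H'}\le|H'|$.
Write $\sigma=\sigma_H=\sigma(H)$ and $W=W_H=n/\ccr(H)$. Then
\[
(r-1)W+\sigma=n,\qquad \gamma n\le\sigma\le W,\qquad W\ge n/r .
\]

Put $\eta_{r+1}=\min\{\gamma,1/h\}$. For $s=r,r-1,\dots,0$ in turn, choose constants
\begin{equation}\label{eq:hier}
\eta_s\ll\nu_s\ll\mu_s\ll1/M_s\ll\eps_s\ll\theta_s\ll d_s\ll\beta_s\ll\lambda_s\ll\eta_{s+1}.
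\end{equation}
The next lemma selects a value of $s$, and we then omit the subscript $s$.
Finally, choose $\xi>0$ sufficiently small in terms of all these constants.
In this section and the next we assume that
\begin{equation}\label{eq:small}
c+1\le\xi n .
\end{equation}
In particular, $n$ is large.

\begin{lemma}\label{lem:partition}
In polynomial time one can find $s\in\{0,\dots,r\}$ and a partition $V(G)=X\cup A_1\cup\dots\cup A_s\cup B$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $|X|\le c$, each vertex outside $X$ has at most $W+c$ non-neighbors, and $\big||A_i|-W\big|\le\nu n$ for all $i$.
\item Each vertex of $A_i$ has at most $2\mu n$ neighbors in $A_i$ and at most $3\mu n$ non-neighbors outside $A_i$. Each vertex outside $A_i\cup X$ has at least $\mu n/2$ neighbors in $A_i$.
\item Call a pair of vertices \emph{crossing} if some $A_i$ contains exactly one of them. Call a vertex \emph{good} if it lies in at most $\nu n$ non-adjacent crossing pairs. All but at most $\nu n$ vertices are good.
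\end{enumerate}
If $s=r$, then $|B|\le r\nu n$.
If $s<r$, one can also find a partition of $B$ into at most $M$ \emph{parts}, each of size at least $n/M$, a graph $R$ whose vertices are the parts, a partition of $V(R)$ into cliques $\mathcal K_1,\dots,\mathcal K_p$ of order $r-s$, and positive numbers $z_1,\dots,z_p$ with sum $1$, such that the following hold.
\begin{enumerate}[label=(P\arabic*),start=4]
\item Adjacent parts form an $(\eps,d)$-regular pair. The pair is $(\eps,d)$-super-regular if both parts lie in the same $\mathcal K_j$.
\item One part of $\mathcal K_j$, called its \emph{neck}, has size $(1\pm\eps)z_j\sigma$. The others have size $(1\pm\eps)z_jW$.
\item The non-neighbors in $R$ of any part have total size at most $W+4dn$. The parts in any independent set of $R$ have total size at most $W-\lambda n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices with more than $W+c$ non-neighbors, so that $|X|\le c$.
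Call a set $S$ \emph{$\alpha$-sparse} if $|S|\ge W-\alpha n$ and $e(S)\le\alpha n^2$.

\medskip\noindent\emph{Finding the sparse sets.}
Let $B_0=V(G)\setminus X$. For $i=1,\dots,r$, look for $v\in B_{i-1}$ such that $B_{i-1}\setminus N(v)$ is $\eta_i$-sparse.
If there is one, call this set $S_i$ and put $B_i=B_{i-1}\setminus S_i$. Otherwise stop.
Let $s$ be the number of sets found. All of them are $\eta$-sparse and have size at most $W+c$.

If $s<r$, then $B_s$ has no $4\lambda$-sparse subset.
Indeed, such a subset $S$ would contain a vertex $v$ with at most $16r\lambda n$ neighbors in $S$.
Then $B_s\setminus N(v)$ would have at least $W-20r\lambda n$ vertices in $S$, and hence at most $21r\lambda n$ vertices outside $S$. It would therefore be $\eta_{s+1}$-sparse, a contradiction.

Let $A_i$ be the set of vertices outside $X$ with fewer than $\mu n$ neighbors in $S_i$, and let $B$ consist of the remaining vertices outside $X$.
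The sets $A_i$ are disjoint, since a vertex in two of them would have at least $2W-3\mu n>W+c$ non-neighbors.
The number of non-adjacent pairs between $S_i$ and its complement is at most
\[
\sum_{v\in S_i}\big(W+c-|S_i|+|N(v)\cap S_i|\big)\le4\eta n^2 .
\]
It follows that $|A_i\setminus S_i|\le8r\eta n$. Also $|S_i\setminus A_i|\le2\eta n/\mu$, and so $|A_i\triangle S_i|\le\sqrt\eta\,n$.

This gives (P1) and the first and last bounds in (P2).
A vertex of $A_i$ has at least $W-\nu n-2\mu n$ non-neighbors inside $A_i$, which gives the middle bound.
There are at most $2r\sqrt\eta\,n^2$ non-adjacent crossing pairs, and (P3) follows.
If $s=r$, then $|B|\le n-rW+r\nu n\le r\nu n$, and we are done.

\medskip\noindent\emph{Finding the cliques.}
Suppose that $s<r$. Then $n-sW\ge\gamma n$, and $|B|$ differs from $n-sW$ by at most $r\nu n$.
As $|B\setminus B_s|\le r\sqrt\eta\,n$, the set $B$ has no $2\lambda$-sparse subset.

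Choose $1/M\ll\eps_0\ll\eps_1\ll\eps$.
Apply Lemma~\ref{lem:reg} to $G[B]$ with parameters $\eps_0$ and $2d$, obtaining clusters $V_1,\dots,V_m$ and a reduced graph $R_0$.
A vertex of $B$ has at most $W+3dn$ non-neighbors in $G^*$, so the non-neighbors in $R_0$ of any cluster have total size at most $W+3dn$.
The union of an independent set of $R_0$ spans at most $3dn^2$ edges of $G$. It is not $2\lambda$-sparse, so it has size less than $W-2\lambda n$.

Let $\omega=W/n$ and $\rho=\sigma/n$. Form $R_0^+$ with $s$ apices. Give each apex weight $\omega$ and each cluster $V_a$ weight
\[
(1-s\omega)/m=(1\pm3\eps_0)|V_a|/n .
\]
By Lemma~\ref{lem:frac}, this vector is a convex combination of bottles.
A basic solution of the corresponding linear program uses at most $m+s\le2m$ bottles; let $z_j$ be their coefficients.
No bottle has an entry larger than $\omega$, so each of these bottles gives weight exactly $\omega$ to every apex.
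Its remaining weights $\omega,\dots,\omega,\rho$ lie on a clique of $r-s$ clusters.

Discard the bottles with $z_j<\eps_1/m$. Their total coefficient is at most $2\eps_1$.
For each remaining $j$, take a subset of each of the $r-s$ clusters of bottle $j$, of size $\lfloor(1-\eps_1)z_jW\rfloor$ or $\lfloor(1-\eps_1)z_j\sigma\rfloor$ according to its weight. Let $\mathcal K_j$ be this family of subsets.
The total demand on each cluster is at most its size, so all these sets can be chosen disjoint.
Join two sets in $R$ if their clusters are adjacent in $R_0$.

Each set contains at least a $\gamma\eps_1/2$-fraction of its cluster. By Fact~\ref{fact:reg}(i), adjacent sets are $(\eps_1,2d-\eps_0)$-regular.
From each set, delete the vertices that are adjacent to less than a $3d/2$-fraction of some other set in the same $\mathcal K_j$. This removes at most an $r\eps_1$-fraction of it.
Let $L$ be the set of vertices of $B$ that now lie in no set. Then $|L|\le(r+5)\eps_1n$.

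\medskip\noindent\emph{Inserting the remaining vertices.}
For $v\in L$, call one of the current sets \emph{poor} if $v$ is adjacent to less than a $2d$-fraction of it.
The poor sets have total size at most $(W+c)/(1-2d)$.
If $\mathcal K_j$ has two poor sets, they contribute at least $(1-d)z_j(W+\sigma)$ to this total.
So the sum of $z_j$ over such $j$ is at most
\[
\frac{W+c}{(1-3d)(W+\sigma)}\le1-\frac\gamma2 .
\]
Hence the cliques $\mathcal K_j$ with at most one poor set have total coefficient at least $\gamma/3$.
Since $|L|<\gamma\sqrt{\eps_1}\,n/3$, we can greedily assign each $v\in L$ to such a clique so that $\mathcal K_j$ receives at most $\lceil\sqrt{\eps_1}\,z_jn\rceil$ vertices.
Add $v$ to the poor set of its clique, or to any set of the clique if none is poor.

The resulting sets are the parts. Each has changed by at most an $\eps_1^{1/3}$-fraction since it was first chosen.
Thus (P4) follows from Fact~\ref{fact:reg}(ii) and the degree bounds above, and (P5) holds after the $z_j$ are rescaled to have sum $1$.
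Property (P6) follows from the corresponding bounds for $R_0$ and the bound on $|L|$.
There are at most $2rm\le M$ parts, each of size at least $\gamma\eps_1n/(3m)\ge n/M$.
\end{proof}

\section{Admissibility and the characterization theorem}\label{sec:char}

Fix the output of Lemma~\ref{lem:partition}.
The \emph{classes} are $X$, the sets $A_1,\dots,A_s$, and either the parts of $B$ (if $s<r$) or $B$ itself (if $s=r$).
When $s=r$, let $R$ be the graph with no vertices.
In both cases we form $R^+$ with apices $A_1,\dots,A_s$.

A \emph{pattern} consists of a type $F$ and an ordered $r$-clique $(Q_1,\dots,Q_r)$ of $R^+$. It assigns the vertices of color $k$ in $F$ to $Q_k$.
Its \emph{vector} has one coordinate for each type and one for each vertex of $R^+$. It is $1$ at $F$, is $0$ at the other types, and records at each $Q\in V(R^+)$ the number of vertices assigned to $Q$.
Given $M$ and $h$, there are only finitely many possibilities for the matrix whose columns are the pattern vectors.
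Let $N_0$ be a positive common multiple of the non-zero minors of all these matrices, and put $N=(r-1)N_0$.

A \emph{tile} is a copy in $G$ of a component of $H$.
A \emph{partial tiling} $T$ is a family of vertex-disjoint tiles that uses each type at most as often as $H$ does.
We write $|T|$ for the number of vertices it covers, and $H-T$ for the union of the components of $H$ that remain to be placed.
The \emph{excess} of $A_i$ after $T$ is
\[
t_i(T):=|A_i\setminus V(T)|-W_{H-T}.
\]

\begin{definition}\label{def:adm}
A partial tiling $T$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $X\subseteq V(T)$.
\item $N$ divides $|Q\setminus V(T)|$ for every class $Q$, and $N$ divides the number of components of each type in $H-T$.
\item For each $i\in\{1,\dots,s\}$, either $t_i(T)\le0$ or $t_i(T)\ge2(c+|T|)+4h$.
\end{enumerate}
\end{definition}

\begin{theorem}[Characterization]\label{thm:char}
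There is a constant $C$, depending only on $h$ and the constants in \eqref{eq:hier}, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $H\subseteq G$, then there is an admissible partial tiling $T$ with $|T|\le C(c+1)$.
\item Every admissible partial tiling $T$ with $|T|\le\nu n$ can be extended to a copy of $H$ in $G$ in polynomial time.
\end{enumerate}
\end{theorem}

By \eqref{eq:small} and the choice of $\xi$, we have $C(c+1)\le\nu n$. So $H\subseteq G$ if and only if there is an admissible partial tiling on at most $C(c+1)$ vertices.

\subsection{Necessity}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Consider the monoid of non-negative integer triples $(\mathbf u,\mathbf p,\mathbf q)$ with $D\mathbf u=\mathbf p-\mathbf q$.
By Gordan's lemma (see \cite[Section~16.4]{Sch}), it has a finite generating set.
Let $\mathbf p$ and $\mathbf q$ be the positive and negative parts of $D\by$, and write $(\by,\mathbf p,\mathbf q)$ as a sum of generators.
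At most $\|D\by\|_1$ terms of the sum have a non-zero second or third component.
Among the other terms, delete $N$ equal terms at a time for as long as possible. Only boundedly many of these terms remain.
The first component of the resulting sum is the required vector $\by'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(i)]
The \emph{index} of a tile consists of its type and the number of its vertices in each class.
Fix a copy of $H$ in $G$, and let $\by$ count its tiles by index. Write $t_i=t_i(\emptyset)$.

For $I\subseteq\{1,\dots,s\}$, let $D_I$ be the following integer matrix, with one column for each possible index.
For a tile of type $F$ with vertex set $U$, the entries are $|U\cap X|$ and, for each $i\in I$, the number $(r-1)(|U\cap A_i|-W_F)$.
Thus $D_I\by$ has entries $|X|$ and $(r-1)t_i$ for $i\in I$.
Given $M$ and $h$, only finitely many matrices can arise in this way.

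Suppose that $b\ge c+1$ and $|t_i|\le b$ for all $i\in I$.
Apply Lemma~\ref{lem:slack} to $D_I$ and $\by$, and let $T$ be a subfamily of the tiles whose indices are counted by $\by'$.
Then $|T|\le C_1b$ for a constant $C_1$ depending only on $M$ and $h$.
The remaining tiles form a copy of $H-T$ on $V(G)\setminus V(T)$, and they are counted by $\by-\by'$.
As $\by-\by'\equiv\mathbf 0\pmod N$, condition (A2) holds.
As $D_I(\by-\by')=\mathbf 0$, condition (A1) holds and $t_i(T)=0$ for all $i\in I$.

It remains to choose $b$ and $I$. Put $C_2=3C_1+4h+2$.
Since $s\le r$, there is $k\in\{0,\dots,r\}$ such that, for $b=C_2^k(c+1)$, no $|t_i|$ lies in the interval $(b,C_2b]$.
Let $I=\{i:|t_i|\le b\}$, and let $T$ be as above.
For every $i$ we have $|t_i(T)-t_i|\le|T|\le C_1b$.
So if $i\notin I$, then either $t_i(T)<0$ or
\[
t_i(T)\ge(C_2-C_1)b\ge2(c+|T|)+4h .
\]
Hence $T$ is admissible, and $|T|\le C_1C_2^r(c+1)$.
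\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:char}(ii)]
Let $H'=H-T$, $n'=|H'|$, $W'=W_{H'}$ and $\sigma'=\sigma_{H'}$. Each of $n'$, $W'$ and $\sigma'$ is within $\nu n$ of its original value.
By (A1), we have to embed $H'$ onto the uncovered vertices of $A_1\cup\dots\cup A_s\cup B$.
By (A2), $W'$ and all the excesses $t_i(T)$ are multiples of $N_0$.

\medskip\noindent\textbf{Step 1: removing the positive excesses.}
Suppose that $t:=t_i(T)>0$. By (P1), $t\le2\nu n$.
We claim that $A_i':=A_i\setminus V(T)$ contains $t$ disjoint stars with $h$ leaves each, and that they can be chosen greedily.
By (P1) and (A3), each vertex of $A_i'$ has at least
\[
|A_i'|-(W+c)\ge t-|T|-c\ge t/2+2h
\]
neighbors in $A_i'$.
Suppose that a maximal family of disjoint stars has fewer than $t$ members, and let $U$ be its vertex set.
Each vertex of $A_i'\setminus U$ has fewer than $h$ neighbors in $A_i'\setminus U$, and so has at least $t/2$ neighbors in $U$.
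Counting these edges and using (P2), we get
\[
\frac n{2r}\cdot\frac t2\le(h+1)t\cdot2\mu n ,
\]
which is false. This proves the claim.

Fix such stars for every $i$ with positive excess. We now \emph{move} some vertices to other classes.
If $s<r$, move all centers of the stars to one fixed part of $B$.
If $s=r$, move the centers and the vertices of $B\setminus V(T)$ to the sets $A_i$ of negative excess, in groups of $N_0$, so that none of these sets gets more than $W'$ uncovered vertices. This is possible because $n'\le rW'$.

For $Q\in V(R^+)$, let $x_Q$ be the number of uncovered vertices now assigned to $Q$.
These numbers are multiples of $N_0$ with sum $n'$, and
\begin{equation}\label{eq:sizes}
W'-2\nu n\le x_{A_i}\le W'\ \text{ for all } i,\qquad \big|x_P-|P|\big|\le3r\nu n\ \text{ for all parts }P .
\end{equation}
The symbols $A_i$, $B$ and $P$, when used as vertex sets, will continue to denote the original sets.

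\medskip\noindent\textbf{Step 2: assigning patterns.}
A pattern is \emph{local} if $s=r$, or if its clique is $\mathcal K_j\cup\{A_1,\dots,A_s\}$ for some $j$.
We assign a pattern to each component of $H'$, and thereby define a homomorphism $\phi\colon H'\to R^+$, so that
\begin{enumerate}[label=(\alph*)]
\item $|\phi^{-1}(Q)|=x_Q$ for every $Q\in V(R^+)$;
\item each $Q\in V(R^+)$ receives at least $n/(2M)$ vertices from components with local patterns;
\item each part $P$ receives at most $3\theta|P|$ vertices from the other components.
\end{enumerate}

Put $\omega=W'/n'$ and $\rho=\sigma'/n'$. We first write $\bx/n'$ as a convex combination of $(\omega,\rho)$-bottles, where $\bx=(x_Q)$.
If $s=r$, this is immediate from Lemma~\ref{lem:frac} and \eqref{eq:sizes}.

Suppose that $s<r$. Define $\bx^0$ by setting $x^0_{A_i}=W'$, $x^0_P=z_j\sigma'$ if $P$ is the neck of $\mathcal K_j$, and $x^0_P=z_jW'$ for the other parts $P$ of $\mathcal K_j$.
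Then $\bx^0/n'$ is a convex combination of bottles on the cliques $\mathcal K_j\cup\{A_1,\dots,A_s\}$.
By (P5) and \eqref{eq:sizes}, $x_P=(1\pm2\eps)x_P^0$ for every part $P$.
Define $\bb$ by
\[
\bx=(1-\theta)\bx^0+\theta n'\bb .
\]
Since $\nu\ll\eps\ll\theta\ll d$, this is a probability vector with $\bb(P)=(1\pm d)|P|/n$ for each part $P$.
By \eqref{eq:sizes}, $\bb(A_i)\le\omega$ for each $i$.
Together with (P6), this verifies (F1)--(F3). So $\bb$, and hence $\bx/n'$, is a convex combination of bottles.

Now let $m_F$ be the number of components of type $F$ in $H'$.
Consider a bottle with coefficient $y$ on an ordered clique $(Q_1,\dots,Q_r)$, with weight $\rho$ on $Q_r$.
For each type $F$, give weight $ym_F/(r-1)$ to each of the $r-1$ patterns obtained by cyclically shifting $Q_1,\dots,Q_{r-1}$.
In total these patterns put weight $yW'$ on each of $Q_1,\dots,Q_{r-1}$ and weight $y\sigma'$ on $Q_r$.
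Summing over the bottles, we express the vector $((m_F),\bx)$ as a non-negative combination of pattern vectors.

All entries of this vector are divisible by $N_0$, so Lemma~\ref{lem:round} gives an integral combination.
The type coordinates show that $\|\by_2\|_1=\|\by-\by_1\|_1=O(1)$ in that lemma. Hence the integral combination differs from the fractional one by $O(1)$ in total.
This gives (a). Properties (b) and (c) hold because the term $(1-\theta)\bx^0$ uses only local patterns, while $\theta n'\bb(P)\le2\theta|P|$.
When $s=r$, property (b) is trivial and (c) is vacuous.

In the remaining steps, each vertex $u$ of $H'$ is mapped to a vertex currently assigned to $\phi(u)$.
We call a component \emph{local} if its pattern is local.

\medskip\noindent\textbf{Step 3: covering the special vertices.}
Let $Y$ be the set of vertices outside $V(T)$ that lie in one of the stars, or are not good, or (when $s=r$) lie in $B$.
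It contains all moved vertices.
We cover $Y$ by embedding at most $|Y|$ local components.
A vertex is \emph{available} if it is unused and lies outside $Y\cup V(T)$. Throughout this step, at most $\sqrt\nu\,n$ vertices are unavailable.

Take the uncovered vertices $v\in Y$ one at a time, starting with the centers, and suppose that $v$ is assigned to $Q$.
By (b), some unembedded local component $F$ has a vertex $u$ with $\phi(u)=Q$. Map $u$ to $v$.
If $v$ is the center of a star in $A_i$, then $Q\ne A_i$. In that case, also map the neighbors of $u$ in $\phi^{-1}(A_i)$ to distinct leaves of this star.
Let $Z$ be the set of images chosen so far for $F$. Either $Z=\{v\}\subseteq B$, or $Z$ is a set of at most $h$ vertices of some $A_i$.
The rest of $F$ will be mapped to available vertices.

First consider a part $P$ in the pattern of $F$.
It contains at least $d|P|/2$ available vertices adjacent to all of $Z\setminus P$.
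If $Z\subseteq B$, this follows from super-regularity in (P4), as $F$ is local. If $Z\subseteq A_i$, it follows from (P2), as $\mu\ll1/M$.
By Fact~\ref{fact:reg}(iii), we can embed in these sets all remaining vertices of $F$ that $\phi$ sends to parts.

Next embed the other vertices $u'$ of $F$ one by one. Suppose that $\phi(u')=A_k$.
No embedded neighbor of $u'$ has its image in $A_k$. Indeed, the only candidate is $u$, when $v$ is a center in $A_k$, but then all neighbors of $u$ in $\phi^{-1}(A_k)$ were already mapped to leaves.
By (P2), the vertices of $Z\setminus A_k$ have at least $\mu n/2$ common neighbors in $A_k$.
Every other embedded neighbor of $u'$ has a good image, which excludes at most $\nu n$ vertices of $A_k$.
So there are at least $\mu n/2-h\nu n-\sqrt\nu\,n>0$ choices for $u'$.

After this step, all unused vertices are good and lie in their original classes.

\medskip\noindent\textbf{Step 4: filling $B$.}
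If $s=r$ there is nothing to do, so suppose that $s<r$.
For each non-local component in turn, embed the vertices that $\phi$ sends to parts.
These parts form a clique of $R$, and by (c) more than half of each is still unused. So Fact~\ref{fact:reg}(iii) applies.

At this point each part has lost at most a $4\theta$-fraction of its vertices.
By (P4) and Fact~\ref{fact:reg}(i), the unused portions of the parts of each $\mathcal K_j$ are pairwise $(2\eps,d/2)$-super-regular.
The unembedded vertices of $H'$ that $\phi$ sends to $\mathcal K_j$ belong to local components, so they have no neighbors assigned to other parts of $B$.
By (a), their number in each part equals the number of unused vertices there.
We embed them by Lemma~\ref{lem:blow}, for each $j$ separately. Now all of $B$ is covered.

\medskip\noindent\textbf{Step 5: filling $A_1,\dots,A_s$.}
We treat the sets $A_i$ in turn.
Let $U_i$ be the set of unembedded vertices of $\phi^{-1}(A_i)$, which is independent in $H'$. Let $A_i''$ be the set of unused vertices of $A_i$.
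By (a), $|U_i|=|A_i''|\ge W/2$.
Join $u\in U_i$ to $x\in A_i''$ if $x$ is adjacent to the images of all embedded neighbors of $u$.

These images are good and lie outside $A_i$, so each $u$ is joined to all but at most $h\nu n$ vertices of $A_i''$.
Each $x$ is good as well, and $\Delta(H')\le h$, so each $x$ is joined to all but at most $h\nu n$ vertices of $U_i$.
The auxiliary bipartite graph therefore has minimum degree greater than $|U_i|/2$. By Hall's theorem it has a perfect matching, which we use to embed $U_i$.

This completes a copy of $H$.
Step 2 involves a linear program of bounded dimension and a bounded search for $\by_2$. The other steps use greedy choices, exhaustive searches for subgraphs of bounded order, Lemma~\ref{lem:blow} and bipartite matching.
So the total time is polynomial.
\end{proof}

\section{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \eqref{eq:small} fails, so that $n=O(c+1)$.
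Order the components of $H$. For each $k$ in turn, compute all vertex sets of $G$ that are spanned by a copy of the first $k$ components.
This takes time $2^nn^{O(1)}=2^{O(c)}n^{O(1)}$.

Otherwise, apply Lemma~\ref{lem:partition} and put $\ell=\lfloor C(c+1)\rfloor$.
By Theorem~\ref{thm:char}, it suffices to find an admissible partial tiling on at most $\ell$ vertices, or to show that there is none.
Whether a family of disjoint tiles is such a tiling depends only on how many tiles of each index it has.
There are $O(1)$ indices, so there are $(\ell+1)^{O(1)}$ count vectors to consider. We keep those that describe admissible partial tilings on at most $\ell$ vertices.

Fix one of these vectors, and list the required indices in some order.
By \cite{AYZ}, in time $2^{O(\ell)}n^{O(1)}$ we can construct $2^{O(\ell)}\log n$ maps $V(G)\to\{1,\dots,\ell\}$ such that every set of at most $\ell$ vertices is colored injectively by one of them.
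List all $O(n^h)$ tiles.
For each map and each $k$ in turn, compute the color sets of the injectively colored families of $k$ disjoint tiles that have the first $k$ required indices, keeping one family for each color set.
The sets for $k+1$ are obtained from those for $k$ by trying every tile.
In time $2^{O(\ell)}n^{O(1)}$ this finds a family with the given count vector if there is one.

If we find a family, we extend it to a copy of $H$ by Theorem~\ref{thm:char}(ii).
If every search fails, then $H\not\subseteq G$ by Theorem~\ref{thm:char}(i).
The total time is $2^{O(c)}n^{O(1)}$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:char} reduces the existence of a spanning tiling near the critical chromatic threshold to the existence of a tiling of linear size in the deficit $c$.
The constants in the reduction come from the regularity lemma and are very large. It would be useful to have a proof with reasonable dependence on $h$.

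Three questions remain open.
First, we do not know for exactly which graphs $F$ the assumption $m\ge\gamma n$ can be removed from Corollary~\ref{cor:tiling}. It can be removed when $\sigma(F)=1$. By Proposition~\ref{prop:hard} it cannot be removed for $C_4$, unless $\texttt{P}=\texttt{NP}$.
Second, the hardness results of \cite{KO06} below $1-1/\ccr(F)$ cover only certain graphs $F$, and we do not determine the complexity in that range for the others.
Third, our proof of necessity rearranges components freely, so it does not apply to connected spanning subgraphs. The natural next case of Question~\ref{q:main} is that of powers of Hamilton cycles.

\end{document}
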